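\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\Cb}{\overline{\C}_+}
\newcommand{\ii}{\mathrm i}

\title{A localization transition for independent MRW processes: limiting density, local statistics and eigenvectors of the empirical covariance matrix}
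\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the empirical covariance matrix of $N$ independent lognormal Multifractal Random Walks, for every intermittency parameter $\gamma^2<2$, and prove that it has a localized phase and an extended phase. Near the eigenvalue of rank $N^\theta$, with $\theta<\theta_-=\frac{2+\gamma^2}{4+\gamma^2}$, the local statistics are Poisson and a typical eigenvector is carried by a single asset. For $\theta$ above an explicit $\theta_+<1$, a typical eigenvector is spread over a power of $N$ assets. Both thresholds equal $\frac12+\frac{\gamma^2}8+O(\gamma^4)$. At every fixed positive energy, the eigenvectors are completely delocalized and the local statistics are those of the GOE. We also show that the limiting density is analytic and positive on $(0,\infty)$, compute its tail with the exact constant, and find the law of the largest eigenvalues, which changes at $\gamma^2=1$.
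\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Marchenko and Pastur \cite{MP} is the usual null hypothesis for a large empirical covariance matrix. In finance it is used to decide which eigenvalues and eigenvectors reflect true correlations between assets. The comparison with data goes well beyond the density of eigenvalues. Plerou et al.\ \cite{Plerou} observed that the spacings follow the statistics of the Gaussian Orthogonal Ensemble (GOE), while some eigenvectors near the ends of the spectrum are carried by a few stocks, as in Anderson localization. To interpret such observations, one needs to know what independent assets produce on their own when their volatility is intermittent.

The lognormal Multifractal Random Walk (MRW) \cite{BM} is a standard model of this kind. It is the process $B(M[0,t])$, where $B$ is a Brownian motion and $M$ is an independent Gaussian multiplicative chaos with kernel $\gamma^2\ln_+(\tau/|t-s|)$. Here $\gamma^2\in(0,2)$ is the intermittency parameter and $\tau>0$ is the integral scale. Take $N$ independent copies, observe them at the times $j/T$, and set
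\begin{equation}\label{entries}
X_{ij}=B^i\big(M^i[0,\tfrac jT]\big)-B^i\big(M^i[0,\tfrac{j-1}T]\big),\qquad R_N=XX^t .
\end{equation}
Allez, Rhodes and Vargas \cite{ARV} proved that, if $\gamma^2<1/3$ and $N/T\to q\in(0,1]$, the spectral measure of $R_N$ converges to a law characterized by a functional equation. They conjectured the same for all $\gamma^2<2$. They left open the continuity of the density and the form of its tail, which they singled out as the main point for applications. Their simulations show a tail that grows heavier with $\gamma^2$ and with $\tau$.

In this paper we describe the spectrum at the scale of individual eigenvalues, together with the eigenvectors, for all $\gamma^2<2$. Put $\alpha=2/\gamma^2$. We show that the limiting density is analytic and positive on $(0,\infty)$ and decays like an explicit multiple of $\lambda^{-1-\alpha}$. The eigenvalue of rank $N^\theta$ is of order $N^{(1-\theta)/\alpha}$, and we find three regimes.
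\begin{itemize}
\item At fixed energies, eigenvectors are completely delocalized and the local statistics are GOE.
\item At rank $N^\theta$ with $\theta_+<\theta<1$, eigenvectors are spread over $N^{2\theta-1-O(\gamma^2)}$ assets. This number diverges, but is a vanishing fraction of $N$.
\item At rank $N^\theta$ with $\theta<\theta_-$, eigenvectors sit on one asset and the local statistics are Poisson.
\end{itemize}
The thresholds are $\theta_\pm=\frac12+\frac{\gamma^2}8+O(\gamma^4)$. The value $\frac12$ is the one predicted from the variance of the off-diagonal entries. The correction comes from multifractality. An asset with a large variance owes it to one short burst of volatility, and two such assets interact weakly unless their bursts are close in time. Once they are ordered by the date of their burst, their couplings are dominated by those of a power-law random band matrix \cite{Mirlin}, see Lemma \ref{band}.

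Let us situate these results. Local laws for covariance matrices with dependent coordinates were recently obtained by Fan, Ma, Paquette and Wang \cite{FMPW} and by Ma and Misiakiewicz \cite{MM}, assuming that quadratic forms of the independent vectors concentrate. Here even the norm of a row does not concentrate. Given the measures $M^i$, the matrix $R_N$ is a Gram matrix with a variance profile, but the local law of \cite{AlEK} requires variances $O(1/N)$. Ours are typically of order $N^{-1-\gamma^2/2}$, and their sum comes from a vanishing fraction of the entries. Power-law spectral tails are known for elliptical models \cite{BGW,MaMa}, and Fr\'echet limits with localized extreme eigenvectors are known for heavy-tailed entries \cite{ABP,HM}. Localized and extended states are known to coexist for L\'evy matrices \cite{BG,ALY} and for critical Erd\H os--R\'enyi graphs \cite{ADK}. Our intermediate regime resembles the non-ergodic phase of the Rosenzweig--Porter model \cite{KKCA,vSW}. For the MRW model we know of no earlier result on the density, the local statistics or the eigenvectors.

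Several of our tools are borrowed. The hyperbolic metric and the $L^2$ bound in the study of the limiting equation come from \cite{HRS,AEK}. The separation of typical and atypical rows follows Aggarwal \cite{Agg}, and we bound the remaining resolvent entries through the imaginary part of the Schur complement, as in \cite{BG,ALY}. The GOE statistics rest on the theorem of Landon, Sosoe and Yau \cite{LSY} and on a comparison of variance profiles in the spirit of \cite{XYYY}. In the tail we use spectral averaging \cite{SW} and the fractional moment method \cite{AM}, in its self-avoiding walk form \cite{Hun}.

Section 2 recalls the properties of the random measure and fixes the notations. Section 3 states the theorems, and Section 4 comments on them and lists what remains open. The proofs are in Section 5, with two auxiliary lemmas in the appendix.

\section{Background and notations}

\subsection{Reminder on the lognormal MRM}

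We fix $\gamma^2\in(0,2)$ and $\tau>0$, and set
$$\alpha=\frac2{\gamma^2},\qquad \zeta(p)=\Big(1+\frac{\gamma^2}2\Big)p-\frac{\gamma^2}2p^2,\qquad C_*=\frac{(2\pi\tau)^{\alpha-1}}{\Gamma(1-1/\alpha)^{\alpha}} .$$
Thus $\zeta(1)=\zeta(\alpha)=1$. We also fix $p_0\in(1,\min(\alpha,2))$ and put $\fb=(\zeta(p_0)-1)/p_0\in(0,\frac12)$.

The multifractal random measure (MRM) is $M=\lim_{r\to0}e^{\omega_r(x)}dx$, where $\omega_r$ is the stationary Gaussian process of the cone construction \cite{BM}. For $r\le\tau$ we have $\E e^{\omega_r(x)}=1$, and the covariance at lag $t$ is $\gamma^2(\ln\frac\tau r+1-\frac{|t|}r)$ if $|t|\le r$ and $\gamma^2\ln_+\frac\tau{|t|}$ otherwise. We write $M(f)=\int_0^1f\,dM$ and $m=M[0,1]$. The first three facts below are standard \cite{BM,RV}.

\medskip\noindent{\bf (M1)} $M$ is stationary with mean $dx$. We have $M=e^{\omega_r}M^{(r)}$, where $M^{(r)}$ has mean $dx$ and is independent of $\omega_r$. The restrictions of $M^{(r)}$ to sets at mutual distance at least $r$ are independent, and the law of $r^{-1}M^{(r)}(r\,\cdot)$ does not depend on $r$.

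\medskip\noindent{\bf (M2)} For $t\le1$, $M[0,t\tau]$ has the law of $Y_tM[0,\tau]$, where $Y_t$ is an independent lognormal variable with $\E Y_t^p=t^{\zeta(p)}$. For every $p\in(-\infty,\alpha)$ and every interval $I$ of length at most $3$, $\E M(I)^p\le C_p|I|^{\zeta(p)}$.

\medskip\noindent{\bf (M3)} (Girsanov transform.) Let $w_x(t)=\max(\tau/|t-x|,1)^{\gamma^2}$, and let $\P_x$ be the law of the locally finite measure $w_xM$. Then $\E[M(f)F(M)]=\int_0^1f(x)\E_x[F(M)]\,dx$.

\medskip\noindent{\bf (M4)} On $[0,1]$ we have $M=LM'$, where $L$ is a nondegenerate lognormal variable of mean one and $M'$ is an independent chaos. Indeed, $\omega_\tau(x)=\gamma\tau^{-1/2}(W_{x+\tau/2}-W_{x-\tau/2})-\gamma^2/2$ for a Brownian motion $W$. The standard Gaussian variable $Z=(W_{1+\tau/2}-W_{-\tau/2})/\sqrt{1+\tau}$ has the same covariance $\sigma=\gamma\sqrt{\tau/(1+\tau)}$ with every $\omega_\tau(x)$, $x\in[0,1]$. So we can take $L=e^{\sigma Z-\sigma^2/2}$. We write $m'=M'[0,1]$. We let $\varphi$ be the density of $\ln L$, and set $\psi(y)=\varphi(-\ln y)$ for $y>0$ and $\psi(y)=0$ for $y\le0$. Since $\P(L\ge1)>0$, we have $\E F(M')\le C\,\E F(M)$ for every increasing $F\ge0$.

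\medskip\noindent{\bf (M5)} As $y\to\infty$, $\P(M[0,\ell]>y)\sim C_*\ell y^{-\alpha}$ and $\P(m'>y)\sim C_*y^{-\alpha}/\E L^\alpha$.

This follows from Wong's theorem \cite[Theorem 1.1]{Wong}. It states that, for a kernel $\gamma^2(-\ln|x-x'|+f(x,x'))$ where $f$ is a difference of covariances of continuous Gaussian fields, the mass of an interval $I$ has a tail equivalent to $c_\gamma y^{-\alpha}\int_Ie^{(\alpha-1)f(x,x)}dx$, with $c_\gamma$ depending only on $\gamma$. For $M$ and $M'$, $f$ is a Lipschitz function of $x-x'$. It is decomposed by applying a cutoff and splitting the Fourier transform into its positive and negative parts. On the unit circle $f(x,x)=0$, and the total mass has the law of $2\pi\mathcal E^{-1/\alpha}/\Gamma(1-1/\alpha)$ with $\mathcal E$ standard exponential \cite{Remy}. Letting an arc fill the circle gives $c_\gamma=(2\pi)^{\alpha-1}\Gamma(1-1/\alpha)^{-\alpha}$.

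\medskip The next lemma is proved in the appendix.

\begin{lemma}\label{mrm}
Let $x\in[0,1]$, $y>0$, $r\in(0,1]$ and $\epsilon>0$.

i) $\P_x(m>y)\le Cy^{1-\alpha}$ and $\P_x(M[x-r,x+r]>r^{\fb})\le Cr^{\fb}$.

ii) $\P(M[0,r]\le r^{1+\gamma^2/2+\epsilon})\le C_\epsilon r^{\epsilon^2/(2\gamma^2)}$.

iii) For small $\rho$ and $u\ge C\ln\frac1\rho$, $\P(\sup_{[0,1]}|\omega_\rho|>u)\le\exp(-cu^2/\ln\frac1\rho)$.

iv) Let $A\subset[0,1]$ have measure at least $c_0$. For small $\rho$ there are at least $c/\rho$ intervals $D$, at mutual distance at least $\rho$, such that $\P(M^{(\rho)}(A\cap D)\ge c\rho)\ge c$. Moreover $\E[1/M(A)]\le C$. The constants depend on $A$ only through $c_0$.
\end{lemma}

\subsection{Notations}

We assume $N\le T$ and $N/T\to q\in(0,1]$. Let $I_j=(\frac{j-1}T,\frac jT]$ and $s_{ij}=M^i(I_j)$. Then $X_{ij}=\sqrt{s_{ij}}\,g_{ij}$, with standard Gaussian variables $g_{ij}$ that are independent of each other and of the $M^i$. We denote by $x_i\in\R^T$ the rows of $X$, by $\lambda_1\ge\dots\ge\lambda_N$ the eigenvalues of $R_N$, and by $u_1,\dots,u_N$ the corresponding unit eigenvectors. We set
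$$S=X^tX=\sum_ix_ix_i^t,\qquad H=\begin{pmatrix}0&X^t\\X&0\end{pmatrix},\qquad G(z)=(H-z)^{-1},\qquad n=N+T .$$
The letters $i,l$ denote assets, $j,j'$ denote times, and $a,b$ denote indices of either kind. We write $z=E+\ii\eta$, and $\C_+$ for the open upper half-plane. Our Stieltjes transforms have the opposite sign to those of \cite{ARV}.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $Y\prec Z$, or $Y=O_\prec(Z)$, if $|Y|\le N^\epsilon Z$ w.o.p.\ for every $\epsilon>0$. Such bounds are uniform in the indices. Bounds on resolvents then hold for all $z$ simultaneously, by a union bound over a polynomially fine grid. The constants $c,C>0$ may change from line to line.

\section{Main results}

\subsection{The limiting density}

For $z\in\C_+$ and a bounded measurable $f:[0,1]\to\Cb$, define
\begin{equation}\label{defT}
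\Sigma_zf(x)=-q\,\E_x\Big[\frac1{z+M(f)}\Big],\qquad \cT_zf=-\frac1{z+\Sigma_zf}.
\end{equation}
The system of equations of \cite{ARV} reads
\begin{equation}\label{system}
K_z=\cT_zK_z,\qquad \fm(z)=-\E\Big[\frac1{z+M(K_z)}\Big].
\end{equation}

\begin{theorem}\label{density}
For every $z\in\C_+$, the system \eqref{system} has a unique solution with $K_z$ bounded and $\Im K_z\ge0$. There is a probability density $\varrho$ on $(0,\infty)$ such that $\fm(z)=z\int\varrho(\lambda)(\lambda-z^2)^{-1}d\lambda$. It is real analytic and strictly positive on $(0,\infty)$, and
$$\varrho(\lambda)\sim\alpha C_*\lambda^{-1-\alpha}\qquad\text{as }\lambda\to\infty .$$
\end{theorem}

\subsection{Fixed energies}

Let $\mathrm{Sine}_1$ be the limit of the GOE eigenvalues at the centre of the spectrum, scaled to unit intensity.

\begin{theorem}\label{bulk}
Let $\mathcal I\subset(0,\infty)$ be a compact interval and let $\epsilon>0$.

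i) There are $c,C>0$ such that, with probability tending to one, for all $E\in\mathcal I$ and $N^{-1+\epsilon}\le\eta\le10$,
$$\Big|\frac zN\tr(R_N-z^2)^{-1}-\fm(z)\Big|\le N^{-c}+C\Big|\frac NT-q\Big| .$$

ii) With probability tending to one, $\|u_\beta\|_\infty\le N^{-1/2+\epsilon}$ for all $\beta$ such that $\lambda_\beta\in\mathcal I$.

iii) For every $\lambda>0$, the point process $\sum_\beta\delta_{N\varrho(\lambda)(\lambda_\beta-\lambda)}$ converges in law to $\mathrm{Sine}_1$.
\end{theorem}

For fixed $z$, part i) implies that the spectral measure of $R_N$ converges in probability to $\varrho(\lambda)d\lambda$ in the whole range conjectured in \cite{ARV}.

\subsection{The localization transition}

Fix $\theta\in(0,1)$ and let $k=\lfloor N^\theta\rfloor$. To describe a typical eigenvector among the first $k$, we choose $\beta$ uniformly in $\{1,\dots,k\}$, and then an asset $i$ with probability $u_\beta(i)^2$. The quantity $u_\beta(i)^{-2}$ measures the number of assets that carry $u_\beta$. Set
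$$\theta_-=\frac{2+\gamma^2}{4+\gamma^2},\qquad
\theta_+=\begin{cases}\theta_-+2\gamma^4&\text{if }\gamma^2\le1/10,\\[2pt] \dfrac{2+2\gamma^2}{4+\gamma^2}&\text{if }1/10<\gamma^2<2 .\end{cases}$$
We have $\frac12<\theta_-<\theta_+<1$ for every $\gamma^2\in(0,2)$.

\begin{theorem}\label{loc}
Let $0<\theta<\theta_-$.

i) $\|u_\beta\|_\infty\to1$ in probability.

ii) Let $\lambda=N^{(1-\theta)/\alpha}$, and let $p_N$ be the probability density of $(R_N)_{11}$. The point process $\sum_{\beta=1}^N\delta_{Np_N(\lambda)(\lambda_\beta-\lambda)}$ converges in law to the Poisson process of unit intensity on $\R$.
\end{theorem}

\begin{theorem}\label{deloc}
Let $\theta_-<\theta<1$. Put $\chi=4\gamma^4$ if $\gamma^2\le1/10$ and $\theta\le2/3$, and $\chi=\gamma^2/2$ otherwise. For every $\epsilon>0$, with probability tending to one,
$$N^{(2+\gamma^2/2)(\theta-\theta_-)-\chi-\epsilon}\le u_\beta(i)^{-2}\le N^{2\theta-1+\epsilon}.$$
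In particular, $\|u_\beta\|_\infty\to0$ in probability when $\theta>\theta_+$.
\end{theorem}

\subsection{The largest eigenvalues}

\begin{theorem}\label{top}
Let $\gamma^2\ne1$. Put $d_\gamma=1$ if $\gamma^2<1$, and $d_\gamma=\E|g_{11}|^{2\alpha}$ if $\gamma^2>1$. The points $N^{-1/\alpha}\lambda_\beta$ converge in law to the Poisson process on $(0,\infty)$ with intensity $\alpha d_\gamma C_*y^{-1-\alpha}dy$, and for $y>0$,
$$\P(\lambda_1\le yN^{1/\alpha})\to\exp(-d_\gamma C_*y^{-\alpha}).$$
\end{theorem}

\section{Comments on the results}

Theorem \ref{density} accounts for both numerical observations of \cite{ARV}. The intermittency parameter determines the exponent of the tail. The integral scale changes only its amplitude, through the factor $\tau^{\alpha-1}$. The ratio $q$ affects neither.

The two cases of Theorem \ref{top} have different origins. For $\gamma^2<1$, the burst responsible for $\lambda_1$ covers many observations and the Brownian noise averages out. For $\gamma^2>1$, it fits between two observation times, and $\lambda_1$ is essentially the square of one return.

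For the value $\gamma^2=0.02$ quoted in \cite{ARV}, the transition lies between the exponents $0.5024$ and $0.5033$. This is an asymptotic statement: for such a small $\gamma^2$, the corresponding energies separate very slowly as $N$ grows.

We do not determine what happens for $\theta\in[\theta_-,\theta_+]$, and we prove GOE statistics only at fixed energies. We do not treat the case $\gamma^2=1$ of Theorem \ref{top}, nor the MRM that are not lognormal.

\section{Proofs of the main results}

\subsection{The limiting equation: proof of Theorem \ref{density}}

All bounds in this subsection are uniform for $q$ in a compact subset of $(0,1]$. Let $\phi_z(w)=-\E[(z+Lw)^{-1}]$. By (M4),
\begin{equation}\label{smooth}
\Sigma_zf(x)=q\,\E\phi_z(M'(w_xf)),\qquad \fm(z)=\E\phi_z(M'(K_z)).
\end{equation}

\begin{lemma}\label{phi}
i) $\phi$ extends continuously to $(\Cb\setminus\{0\})\times\Cb$. It satisfies $|\phi_z(w)|\le C/|z|$ and is Lipschitz on $\{|z|\ge c\}\times\Cb$. For $E,y>0$ and $\vartheta\in[0,1]$,
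\begin{equation}\label{imphi}
E\,\Im\phi_E(-Eye^{-\ii\vartheta})=\pi\psi(y)+O(\vartheta\min(1,y)).
\end{equation}
We use \eqref{smooth} to define $\Sigma_z$ for real $z\neq0$.

ii) Let $|z|,|z'|\ge c$ and $\Upsilon\ge1$, and let $f,g:[0,1]\to\Cb$ be bounded by $\Upsilon$. Then
$$|\Sigma_zf(x)-\Sigma_{z'}g(x')|\le C|z-z'|+C\Upsilon\big(\|f-g\|_1+|x-x'|\big)^{\fb/4}.$$
\end{lemma}

\begin{proof}
i) We have $\phi_z(w)=-z^{-1}\Phi(\ln w-\ln z)$, where $\Phi(s)=\int(1+e^u)^{-1}\varphi(u-s)\,du$. As $\varphi$ is Gaussian, $\Phi$ is entire. On the strip $|\Im s|\le\pi$ it is bounded and $|\Phi'(s)|\le Ce^{-|\Re s|}$. This gives the bounds. For $\vartheta=0$, \eqref{imphi} is the Stieltjes inversion formula, and the bound on $\Phi'$ gives the error term.

ii) Let $\rho=(\|f-g\|_1+|x-x'|)^{1/4}$, which we may assume small. By i), it is enough to bound $\E\min(1,M(|w_xf-w_{x'}g|))$. The contribution of $\{|t-x|>\rho\}$ has mean at most $C\rho^{-2}\|f-g\|_1+C\Upsilon\rho^{-3}|x-x'|\le C\Upsilon\rho$. By Lemma \ref{mrm} i), that of $\{|t-x|\le\rho\}$ is at most $C\Upsilon\rho^{\fb}$, outside an event of probability $C\rho^{\fb}$.
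\end{proof}

Let $\cK_\delta$ be the set of measurable $f$ with $|f|\le1/\delta$ and $\Im f\ge\delta$. On $\C_+$ put $d(w,w')=|w-w'|/\sqrt{\Im w\,\Im w'}$, and let $D(f,g)=\sup_xd(f(x),g(x))$. On $\cK_\delta$, $D$ is comparable to the uniform distance.

\begin{lemma}\label{contract}
Let $z$ range over a compact subset of $\Cb\setminus\{0\}$ and let $\delta>0$. There are $\delta',c>0$ such that $\cT_z\cK_\delta\subset\cK_{\delta'}$ and $D(\cT_zf,\cT_zg)\le(1-c)D(f,g)$ for $f,g\in\cK_\delta$.
\end{lemma}

\begin{proof}
Let $W=M'(w_xf)$ and $W'=M'(w_xg)$. By the Cauchy--Schwarz inequality, $d(W,W')\le D(f,g)$. By the Schwarz--Pick lemma, $\phi_z$ does not increase $d$. Being bounded, $\phi_z$ is not an automorphism of $\C_+$, so it contracts $d$ strictly on compact sets, uniformly in $z$.

By Lemma \ref{mrm} i) and $w_x\ge1$, the variables $W,W'$ lie in a fixed compact subset of $\C_+$ with probability at least $1/2$. Hence $\Im\Sigma_zf\ge c$, which gives the first claim since $\Sigma_zf$ is bounded. We also get
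$$|\Sigma_zf(x)-\Sigma_zg(x)|\le D(f,g)\Big(q\,\E\sqrt{\Im\phi_z(W)\Im\phi_z(W')}-c\Big)\le D(f,g)\Big(\sqrt{\Im\Sigma_zf(x)\Im\Sigma_zg(x)}-c\Big).$$
The second claim follows, because $w\mapsto-1/(z+w)$ does not increase $d$.
\end{proof}

For $z$ in a compact subset of $\C_+$, $\cT_z$ maps all bounded functions with values in $\Cb$ into a single $\cK_\delta$. So its iterates converge uniformly to a unique fixed point $K_z$, which is holomorphic in $z$. We have $1+zK_z=-K_z\Sigma_zK_z$. Integrating this identity with (M3) gives
\begin{equation}\label{sumrule}
\int_0^1K_z=q\,\fm(z)-\frac{1-q}z .
\end{equation}

\begin{lemma}\label{apriori}
Let $\mathcal I\subset(0,\infty)$ be a compact interval. There is $\delta_0>0$ such that $K_z\in\cK_{\delta_0}$ whenever $E\in\mathcal I$ and $0<\eta\le10$. For these $z$ and every $\delta>0$,
\begin{equation}\label{stab}
\|f-K_z\|_\infty\le C_\delta\|f-\cT_zf\|_\infty\qquad\text{for all }f\in\cK_\delta .
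\end{equation}
\end{lemma}

\begin{proof}
Write $K=K_z$, $\Sigma=\Sigma_zK$ and $h=-1/(z+M(K))$. Then $\Im h\ge|h|^2M(\Im K)$ and $\Im K\ge|K|^2\Im\Sigma$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{disc}
|\Sigma(x)|^2\le q\,\Im\Sigma(x)\;\E_x[1/M(\Im K)].
\end{equation}
Multiply by $|K(x)|^2$ and integrate. By (M3), $\int|1+zK|^2\le q$. Hence $\|K\|_2\le C$.

We claim that $\Im\fm(z)\ge c$. Otherwise $\Im\fm\to0$ along a sequence of parameters $(z,q)$ converging to some $(z_0,q_0)$. The variables $M'(K)$ are uniformly integrable, because $|M'(K)|\le Am'+M'(|K|\ind_{|K|>A})$ and the last term has mean at most $C/A$. Along a subsequence they converge in law, with their means, to some $W$ such that $\Im\phi_{z_0}(W)=0$ almost surely. This forces $z_0$ and $W$ to be real, and then $W\ge0$ by \eqref{imphi}. The limit of \eqref{sumrule} gives $0\le\E W=q_0\E\phi_{z_0}(W)-(1-q_0)/z_0<0$, a contradiction.

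By \eqref{sumrule}, $\int\Im K\ge c$. With the $L^2$ bound, this shows that $\Im K\ge c$ on a set of measure at least $c$. Since $w_x\ge1$, Lemma \ref{mrm} iv) yields $\E_x[1/M(\Im K)]\le C$. So \eqref{disc} becomes $|\Sigma|^2\le C\Im\Sigma$. At each point, either $|\Sigma|\le|z|/2$ or $\Im\Sigma\ge c$. In both cases $|K|\le C$. It follows that $\Im\Sigma(x)\ge q\,\E_x[M(\Im K)/(|z|+Cm)^2]\ge c$, by Lemma \ref{mrm} i). As $\Sigma$ is bounded, $\Im K\ge c$.

Finally, Lemma \ref{contract} gives $D(f,K)\le D(\cT_zf,K)+C\|f-\cT_zf\|_\infty\le(1-c)D(f,K)+C\|f-\cT_zf\|_\infty$. This is \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The function $\fm$ maps $\C_+$ holomorphically to itself and $\ii\eta\,\fm(\ii\eta)\to-1$ as $\eta\to\infty$. By uniqueness, $K_{-\bar z}=-\overline{K_z}$. So $\fm$ is the Stieltjes transform of a symmetric probability measure $\upsilon$.

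Suppose that $\upsilon(\{0\})>0$. Write $K_{\ii\eta}=\ii f/\eta$, with $0\le f\le1$. By \eqref{sumrule}, $\int f\ge q\upsilon(\{0\})$. Then Lemma \ref{mrm} iv) gives $\upsilon(\{0\})\le\E[\eta^2/(\eta^2+M(f))]\le C\eta^2$ for all $\eta$, which is absurd.

By \eqref{stab}, $K_z$ is Lipschitz in $(z,q)$ on the domain of Lemma \ref{apriori}, so it extends to $z=E>0$. Near $(E,K_E)$ we have $|z+M(w_xf)|\ge c$, hence $(z,f)\mapsto\cT_zf$ is holomorphic there. By Lemma \ref{contract}, its derivative in $f$ is a strict contraction for the norm $\sup|\cdot|/\Im K_E$. By the implicit function theorem, $K_z$ and $\fm(z)$ are holomorphic near $E$. So the image of $\upsilon$ under $x\mapsto x^2$ has the analytic density $\varrho(E^2)=\Im\fm(E)/(\pi E)>0$.

Now let $\lambda=E^2\to\infty$, and put $\varepsilon=E^{-1}\sup_x\Im\Sigma_EK_E(x)$. Since $|\Sigma_EK_E|\le C/E$, the function $-EK_E$ has modulus $1+O(1/\lambda)$ and argument in $[-C\varepsilon,0]$. Hence $M'(w_xK_E)=-Eye^{-\ii\vartheta}$, with $y=\lambda^{-1}M'(w_x)(1+O(1/\lambda))$ and $0\le\vartheta\le C\varepsilon$. By \eqref{imphi} and Lemma \ref{mrm} i), $\lambda\varepsilon\le C\lambda^{1-\alpha}+C\varepsilon$. So $\varepsilon\le C\lambda^{-\alpha}$. The same computation without $w_x$ gives
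$$\lambda\varrho(\lambda)=\E\,\psi\big(\lambda^{-1}m'(1+O(1/\lambda))\big)+O(\lambda^{-\alpha-1}).$$
The function $\psi$ and its derivative decay faster than any power at $0$ and at $\infty$. So (M5) gives
$$\lambda^{1+\alpha}\varrho(\lambda)\to\frac{\alpha C_*}{\E L^\alpha}\int_0^\infty\psi(y)y^{-1-\alpha}dy=\alpha C_* .\qedhere$$
\end{proof}

\subsection{The local law}

In this subsection and the next, we condition each $M^i$ on the event $\{M^i[0,1]\le N^{1/p_0}\}$. By (M5) this event has probability $1-o(1/N)$. So the law of $X$ changes by $o(1)$ in total variation, the rows remain independent, and probabilities involving one row are multiplied by at most $1+o(1/N)$.

We need a slightly larger class of matrices. Put $s_{ji}=s_{ij}$, and $s_{ab}=0$ if $a,b$ are of the same kind. A real symmetric matrix $H$ is \emph{admissible} if, given the $M^i$, its entries are independent centred Gaussian variables, up to symmetry, with variances $\sigma_{ab}$ satisfying $|\sigma_{ab}-s_{ab}|\le N^{-3/2}$. We require each $\sigma_{ab}$ to be a deterministic function of $s_{ab}$. We define $\hat K(x)=G_{jj}(z)$ for $x\in I_j$.

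\begin{proposition}\label{local}
Let $H$ be admissible, and take $q=N/T$ in \eqref{defT}. Let $\mathcal I\subset(0,\infty)$ be a compact interval and $\epsilon\in(0,1)$. There is $c>0$ such that, uniformly in $H$, in $E\in\mathcal I$ and in $N^{-1+\epsilon}\le\eta\le10$,
$$\|\hat K-K_z\|_1\le N^{-c}\quad\text{w.o.p.},\qquad\max_a|G_{aa}(z)|\prec1 .$$
\end{proposition}

We first describe a typical row. Let $r=N^{-\min(\epsilon,\fb)/10}$, and define $\nu$ by $\nu^4=r^{\fb(1-1/p_0)/8}$. Then
$$r^{\fb/8}\le\nu^8,\qquad T^{-\fb/2}\le r^5,\qquad r^{-3}N^{-\epsilon}\le r^7 .$$
Let $M^\circ$ be the restriction of $M$ to the set of $x$ such that $e^{\omega_r(x)}\le r^{-3}$ and $M[x-r,x+r]\le r^{\fb}$. Write $\E[M^\circ(dx)\mid\omega_r]=\mu(x)dx$, so that $\mu\le\min(r^{-3},e^{\omega_r})$. Cut $[0,1]$ into $\lceil r^{-2}\rceil$ equal cells. Let $\bar\mu$ be the average of $\mu$ on each cell, and $\bar\mu(f)=\int_0^1f\bar\mu$. We call a row \emph{good} if
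\begin{gather*}
m+\int_0^1e^{\omega_r}\le r^{-\fb/8},\qquad \max_{j\le T}M(I_j)\le T^{-\fb/2},\\
(M-M^\circ)[0,1]+r^{-2}\iint_{[0,1]^2}\ind_{|x-x'|\le r^2}|\mu(x)-\mu(x')|\,dx\,dx'\le r^{\fb/2},
\end{gather*}
and \emph{bad} otherwise.

\begin{lemma}\label{row}
i) $\P(\text{bad})\le Cr^{\fb/8}$, and $\E[M(I_j)\ind_{\rm bad}]\le C\nu^4/T$ for every $j$.

ii) For deterministic $f$ with $|f|\le1$, we have $\ind_{\rm good}|M(f)-\bar\mu(f)|\prec r^{3\fb/8}$.
\end{lemma}

\begin{proof}
It is enough to work without the conditioning.

i) We have $\E[e^{\omega_r};e^{\omega_r}>r^{-3}]\le r^3\E e^{2\omega_r}\le Cr$. With Lemma \ref{mrm} i), this gives $\E(M-M^\circ)[0,1]=\E[e^{\omega_r(x)}-\mu(x)]\le Cr^{\fb}$. For $|x-x'|\le r^2$, a Gaussian change of measure gives $\E|e^{\omega_r(x)}-e^{\omega_r(x')}|\le(e^{2\gamma^2r}-1)^{1/2}$. Hence $\E|\mu(x)-\mu(x')|\le Cr^{\fb}$. By (M2), the condition on $\max M(I_j)$ fails with probability at most $CT^{-\fb/2}$. Markov's inequality now gives the first bound.

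The same bound holds for the event $\mathcal A$ obtained by replacing $[0,1]$ with $[-1,2]$ in the definition of a bad row. By stationarity, $\E[M(I_j)\ind_{\rm bad}]\le\E[M(I_{j'})\ind_{\mathcal A}]$ for every $j'\le T$. Average over $j'$ and apply H\"older's inequality with exponent $p_0$.

ii) On a good row, $M(f)-M^\circ(f)$ and $\int f\mu-\bar\mu(f)$ are $O(r^{\fb/2})$. Condition on $\omega_r$, with $\int_0^1e^{\omega_r}\le r^{-\fb/8}$, and cover $[0,1]$ by consecutive intervals $B$ of length $r$. The variables $M^\circ(f\ind_B)$ are bounded by $r^{\fb}$. By (M1), they split into four families of independent variables. Their variances add up to at most $r^{\fb}\int\mu\le r^{7\fb/8}$. Bernstein's inequality gives $M^\circ(f)-\int f\mu\prec r^{7\fb/16}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
For a set $U$ of indices, let $G^{(U)}$ be the resolvent of $H$ with the rows and columns of $U$ removed, extended by zeros. Define $\hat K^{(U)}$ accordingly. If $y$ is the row of $H$ with index $a\notin U$, the Schur complement formula reads
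\begin{equation}\label{schur}
-1/G^{(U)}_{aa}=z-H_{aa}+y^tG^{(Ua)}y,\qquad G^{(U)}_{ab}=-G^{(U)}_{aa}\,(G^{(Ua)}y)_b\quad(b\ne a).
\end{equation}
Since $G-G^{(U)}$ has rank at most $|U|$, we have $\|\hat K-\hat K^{(U)}\|_1\le2|U|/(T\eta)$. For a symmetric matrix with eigenpairs $(E_\beta,v_\beta)$ and resolvent $G$, a dyadic decomposition gives, for $1/n\le\eta\le10$,
\begin{equation}\label{dyadic}
\sum_\beta\frac{v_\beta(a)^2}{|E_\beta-z|}\le C+C\ln N\sup_{\eta\le\eta'\le10}\Im G_{aa}(E+\ii\eta').
\end{equation}

Let $\mathbf S(\eta_0)$ be the following statement: for every fixed $\ell$, $G^{(U)}_{aa}(z)\prec1$, uniformly in $a$, $|U|\le\ell$, $E\in\mathcal I$ and $\eta_0\le\eta\le10$. Clearly $\mathbf S(1)$ holds. Fix $\kappa>0$ so small that $\Upsilon=N^{2\kappa}$ satisfies $\Upsilon(\Upsilon^4\nu)^{\fb/4}\le\nu^{\fb/8}$. We assume $\mathbf S(\eta_0)$ and put $\eta_1=\max(\eta_0N^{-\kappa},N^{-1+\epsilon})$. We will prove $\mathbf S(\eta_1)$, and the bound on $\hat K-K_z$ for $\eta\ge\eta_1$. The proposition follows after finitely many steps.

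The function $\eta\Im G_{aa}^{(U)}$ increases with $\eta$. So $\mathbf S(\eta_0)$ and \eqref{dyadic} show that, w.o.p., $|G^{(U)}_{ab}|\le\Upsilon$ for all $a,b$ and all $\eta\ge\eta_1$.

\medskip\noindent\emph{Step 1: good rows.}
Let $i\notin U$ be good. The matrix $A=G^{(Ui)}$ is independent of $M^i$ and of row $i$, and $\sum_b|A_{ab}|^2=\Im A_{aa}/\eta\le\Upsilon/\eta$. Apply Lemma \ref{row} ii) to the function equal to $|A_{aj}|^2/\Upsilon^2$ on $I_j$, whose integral is at most $N^{-\epsilon}$. As $\bar\mu^i\le r^{-3}$, we obtain
\begin{equation}\label{ward}
\sum_b\sigma_{ib}|A_{ab}|^2\prec\Upsilon^2r^{3\fb/8},\qquad\text{and so}\qquad\sum_{a,b}\sigma_{ia}\sigma_{ib}|A_{ab}|^2\prec\Upsilon^2r^{\fb/4}.
\end{equation}
By Lemma \ref{gauss} i), the quadratic form in \eqref{schur} is $M^i(\hat K^{(Ui)})+O_\prec(\Upsilon\nu^8)$. We replace $M^i$ with $\bar\mu^i$ using Lemma \ref{row} ii), and then $\hat K^{(Ui)}$ with $\hat K$ at a cost $O(r^7)$. Set $F(w)=-1/(z+\ii\nu+w)$. Then $1/G^{(U)}_{ii}-1/F(\bar\mu^i(\hat K))\prec\nu$. Since $|G_{ii}^{(U)}|\le\Upsilon$, we conclude from this and from \eqref{schur} that
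\begin{equation}\label{goodrows}
G^{(U)}_{ii}=F(\bar\mu^i(\hat K))+O_\prec(\Upsilon^2\nu),\qquad G^{(U)}_{ia}\prec\Upsilon^2\nu^8\quad(a\ne i).
\end{equation}

\medskip\noindent\emph{Step 2: a uniform law of large numbers.}
We claim that w.o.p., for all $j$, all $x\in I_j$ and all $f:[0,1]\to\Cb$ bounded by $\Upsilon$,
\begin{equation}\label{lln}
\sum_{i\ \rm good}s_{ij}\le2,\qquad\sum_{i\ \rm good}s_{ij}F(\bar\mu^i(f))=\Sigma_zf(x)+O(\Upsilon\nu).
\end{equation}
For fixed $f$, the terms of the second sum are independent and bounded by $T^{-\fb/2}/\nu$, with total variance at most $CT^{-\fb/2}/\nu^2$. By Bernstein's inequality, the sum is within $\nu$ of its mean, except with probability $C\exp(-cr^{-4})$. It depends on $f$ only through its averages on the cells. So a net with $\exp(Cr^{-2}\ln N)$ points makes the bound uniform in $f$. By Lemma \ref{row} and (M3), the mean is
$$N\E[M(I_j)F(M(f))]+O(\nu)=T\int_{I_j}\Sigma_{z+\ii\nu}f+O(\nu).$$
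Lemma \ref{phi} ii) completes the proof of the second estimate. The first is Bernstein's inequality again. Combining \eqref{goodrows} and \eqref{lln}, we get for every $j$ and $x\in I_j$,
\begin{equation}\label{colsum}
\sum_{i\ \rm good}\sigma_{ij}G^{(Uj)}_{ii}=\Sigma_z\hat K(x)+O_\prec(\Upsilon^2\nu),\qquad
\sum_{i,l\ \rm good}\sigma_{ij}\sigma_{lj}|G^{(Uj)}_{il}|^2\prec\nu^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the self-consistent equation.}
By Lemma \ref{row} i), the conditioning and Bernstein's inequality, $\sum_{i\ \rm bad}M^i[0,1]\le CN\nu^4$ w.o.p. So $\sum_{i\ \rm bad}s_{ij}\le\nu^2$ for all but $CN\nu^2$ indices $j$. For each of the remaining indices, we apply Lemma \ref{gauss} i) conditionally on all the $M^i$. With \eqref{schur} and \eqref{colsum}, it gives $-1/G_{jj}=z+\Sigma_z\hat K+O_\prec(\Upsilon^2\nu)$ on $I_j$. Therefore, w.o.p., for all $z$ in our domain,
$$\|1+(z+\Sigma_z\hat K)\hat K\|_1\le\Upsilon^4\nu .$$
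Let $\mathcal D(z)=\|\Sigma_z\hat K-\Sigma_zK_z\|_\infty$ and $f=\cT_z\hat K$. Suppose that $\eta=10$, or that $\mathcal D(z)\le c_1$ for a small constant $c_1$. Then $f$ belongs to a fixed $\cK_\delta$, by Lemma \ref{apriori}, and $\|\hat K-f\|_1\le C\Upsilon^4\nu$. Lemma \ref{phi} ii) gives $\|f-\cT_zf\|_\infty\le C\|\Sigma_z\hat K-\Sigma_zf\|_\infty\le C\nu^{\fb/8}$. By \eqref{stab},
\begin{equation}\label{close}
\mathcal D(z)+\|\hat K-K_z\|_1\le C\nu^{\fb/8}.
\end{equation}
Since $\mathcal D$ is continuous in $\eta$, \eqref{close} propagates from $\eta=10$ down to $\eta_1$.

\medskip\noindent\emph{Step 4: all diagonal entries.}
By \eqref{schur}, $|G^{(U)}_{aa}|\le1/(y^tAy)$, where now $A=\Im G^{(Ua)}$ is positive semidefinite. Suppose first that $a=j$ is a time. We apply Lemma \ref{gauss} ii), keeping only the variances of the good rows. By \eqref{colsum}, \eqref{close} and Lemma \ref{apriori}, $y^tAy\ge c$ w.o.p.

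Now let $a=i$ be any asset, good or bad, and condition on $A$. By \eqref{close} and the rank bound, the set $\mathcal J=\{j:\delta_0/2\le A_{jj}\le2/\delta_0\}$ has at least $T/2$ elements w.o.p. For $j,j'\in\mathcal J$ we have $|A_{jj'}|\le C$ and $\sum_bA_{jb}^2\le C/\eta$. Let $\rho=(\ln N)^{-2}$ and $\Theta=\exp((\ln N)^{2/3})$. By Lemma \ref{mrm} iii), $\Theta^{-1}M^{(\rho)}\le M^i\le\Theta M^{(\rho)}$ on $[0,1]$ w.o.p., where $M^{(\rho)}$ refers to row $i$.

Take the intervals $D$ of Lemma \ref{mrm} iv) for the set $\bigcup_{j\in\mathcal J}I_j$. For each of them, consider the event
$$\sum_{j\in\mathcal J}M^{(\rho)}(D\cap I_j)\ge c\rho\quad\text{and}\quad\max_{j\in\mathcal J}\sum_{j'\in\mathcal J}M^{(\rho)}(D\cap I_{j'})A_{jj'}^2\le\nu .$$
The second condition has probability $1-o(1)$. Indeed, the row is good with probability $1-o(1)$, and the argument for \eqref{ward} then applies. Under the unconditioned law, these events are independent and have probability at least $c$. So one of them occurs w.o.p. For the corresponding $D$, we apply Lemma \ref{gauss} ii) with $\tilde\sigma_j=\max(\Theta^{-1}M^{(\rho)}(D\cap I_j)-N^{-3/2},0)$ for $j\in\mathcal J$, and $\tilde\sigma_a=0$ for the other indices. The total $\tilde m=\sum\tilde\sigma_j$ is at least $c\rho/\Theta$. Moreover $\sum\tilde\sigma_jA_{jj}\ge c\tilde m$ and $\sum\tilde\sigma_j\tilde\sigma_{j'}A_{jj'}^2\le\tilde m\nu$. Hence $y^tAy\ge c\rho/\Theta=N^{-o(1)}$ w.o.p. This proves $\mathbf S(\eta_1)$.
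\end{proof}

\subsection{GOE statistics: proof of Theorem \ref{bulk}}

When the diagonal blocks of $H$ vanish, $\sum_iG_{ii}=\sum_jG_{jj}+(T-N)/z$. For the original matrix, this sum equals $z\tr(R_N-z^2)^{-1}$. So i) follows from Proposition \ref{local}, from \eqref{sumrule} and from the Lipschitz dependence on $q$. Part ii) follows from the bound $u_\beta(i)^2\le2\eta\Im G_{ii}(\sqrt{\lambda_\beta}+\ii\eta)$ with $\eta=N^{-1+\epsilon}$.

For iii) we use the following case of \cite[Theorem 2.2]{LSY}. Let $W$ be an $n\times n$ GOE matrix, with variances $(1+\delta_{ab})/n$. Let $t=n^{-1+\delta}$ with $0<\delta<1/8$. Let $V$ be a deterministic symmetric matrix with $\|V\|\le n^C$, and suppose that $m_V(z)=n^{-1}\tr(V-z)^{-1}$ satisfies $c\le\Im m_V(z)\le C$ for $|\Re z|\le n^{-1/4}$ and $n^{-1+\delta/2}\le\Im z\le10$. Let $m_t$ solve $m_t(z)=m_V(z+tm_t(z))$. Then the eigenvalues of $V+\sqrt t\,W$, multiplied by $n\Im m_t(\ii0)/\pi$, have correlation functions that converge vaguely to those of $\mathrm{Sine}_1$. As $\mathrm{Sine}_1$ is determined by its correlation functions, the point process converges in law.

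Let $E=\sqrt\lambda$ and $v=t/n$. Since $1+\gamma^2/2<2$, Lemma \ref{mrm} ii) allows us to choose $\delta$ so small that
\begin{equation}\label{rare}
\P(s_{ij}<2v)\le CN^{-2\delta}.
\end{equation}
Let $\tilde H$ be built like $H$, with the variances $(s_{ij}-2v)^+$, where $x^+=\max(x,0)$. It is admissible. By Proposition \ref{local}, $V=\tilde H-E$ satisfies the above hypotheses w.o.p., and $m_V$ is uniformly close to a deterministic continuous function with positive imaginary part. As long as $m_t(\ii\eta)$ is close to that function, the point $\ii\eta+tm_t(\ii\eta)$ stays in the domain of the local law. By continuity in $\eta$, we get $n\Im m_t(\ii0)/\pi=(1+o(1))\,2NE\varrho(\lambda)$. So the eigenvalues of $H_1=\tilde H+\sqrt t\,W$, centred at $E$ and multiplied by $2NE\varrho(\lambda)$, converge to $\mathrm{Sine}_1$. The positive eigenvalues of $H$ are the $\sqrt{\lambda_\beta}$, so it remains to compare $H_1$ with $H_0=H$.

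Let $J$ be the diagonal matrix with entries $J_a=1$ on times and $J_a=-1$ on assets. The variances of $H_1$ are $s_{ab}+\Delta_{ab}$, where
$$\Delta_{ab}=v(1+\delta_{ab})J_aJ_b+(2v-s_{ab})^+\ind_{J_a\ne J_b}.$$
For $\vartheta\in[0,1]$, let $H_\vartheta$ be the admissible matrix with variances $s_{ab}+\vartheta\Delta_{ab}$. Fix a smooth $f\ge0$ with compact support, and put $f_n=f(n(\cdot-E))$ and $\mathcal L=\tr f_n(H_\vartheta)$. Gaussian integration by parts, given the $M^i$, yields
\begin{equation}\label{interp}
\frac d{d\vartheta}\E e^{-\mathcal L}=\frac12\sum_{a\le b}\E\Big[\Delta_{ab}\,e^{-\mathcal L}\big((\partial_{ab}\mathcal L)^2-\partial_{ab}^2\mathcal L\big)\Big].
\end{equation}
Let $(E_\beta,v_\beta)$ be the eigenpairs of $H_\vartheta$ and let $P^{ab}=\partial_{ab}H$. Then
$$\partial_{ab}\mathcal L=\sum_\beta f_n'(E_\beta)\langle v_\beta,P^{ab}v_\beta\rangle,\qquad
\partial_{ab}^2\mathcal L=\sum_{\beta,\beta'}\frac{f_n'(E_\beta)-f_n'(E_{\beta'})}{E_\beta-E_{\beta'}}\langle v_\beta,P^{ab}v_{\beta'}\rangle^2 .$$
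These derivatives are deterministically bounded by powers of $n$, so bounds holding w.o.p.\ suffice.

Put $d_\beta=(|E_\beta-E|+1/n)^{-1}$, and let $\mathcal B$ be the set of $\beta$ with $E_\beta\in\operatorname{supp}f_n$. The divided difference above is at most $Cn(\ind_{\beta\in\mathcal B}\,d_{\beta'}+\ind_{\beta'\in\mathcal B}\,d_\beta)\le Cd_\beta d_{\beta'}$. Proposition \ref{local} holds for every $\epsilon$, so by monotonicity $\Im G_{aa}\prec1$ for $\eta\ge1/n$. By \eqref{dyadic}, $\sum_\beta d_\beta v_\beta(a)^2\prec1$. Hence
$$\partial_{ab}\mathcal L\prec1,\qquad\partial_{ab}^2\mathcal L\prec1,\qquad|\mathcal B|\prec1,\qquad\sum_\beta d_\beta\prec n .$$
By \eqref{rare}, the second term of $\Delta_{ab}$ therefore contributes at most $N^{-\delta+o(1)}$ to \eqref{interp}.

For the first term, write $J_{\beta\beta'}=\langle v_\beta,Jv_{\beta'}\rangle$. A direct computation gives
$$\sum_{a\le b}(1+\delta_{ab})J_aJ_b\langle v_{\beta_1},P^{ab}v_{\beta_2}\rangle\langle v_{\beta_3},P^{ab}v_{\beta_4}\rangle=J_{\beta_1\beta_3}J_{\beta_2\beta_4}+J_{\beta_1\beta_4}J_{\beta_2\beta_3}.$$
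So this term contributes at most $Cvn\sum_{\beta\in\mathcal B}\sum_{\beta'}d_{\beta'}(|J_{\beta\beta}|+J_{\beta\beta'}^2)$. Only the diagonal blocks of $H_\vartheta$ enter $JH_\vartheta+H_\vartheta J$, so this matrix has norm at most $C\sqrt t$ w.o.p. Hence $|E_\beta+E_{\beta'}||J_{\beta\beta'}|\le C\sqrt t$. For $\beta\in\mathcal B$ and $E_{\beta'}\ge0$, we get $|J_{\beta\beta'}|\le C\sqrt t$. For $E_{\beta'}<0$, we use $d_{\beta'}\le C$ and $\sum_{\beta'}J_{\beta\beta'}^2=1$. The contribution is thus $O_\prec(t(n\sqrt t+1))$, which tends to zero. So $H_0$ and $H_1$ have the same limiting Laplace functional. \qed

\subsection{Heavy rows and spectral averaging}

From now on the rows are no longer conditioned. Following (M4), we write $x_i=\sqrt{L_i}\,\xi_i$, where $\xi_i$ is built from $M'^i$ and is independent of $L_i$. We write $m_i$ and $m_i'$ for the total masses.

We use the matrix Chernoff inequality \cite{Tropp} in the following form. Suppose that independent positive semidefinite $T\times T$ matrices have norm at most $\rho$, and that the sum of their means has norm at most $\rho'$. Then, for $u\ge6\rho'$, their sum has norm larger than $u$ with probability at most $T2^{-u/\rho}$. We have $\|x_i\|^2\prec m_i'$ and $\sum_i\E x_ix_i^t=(N/T)\mathrm{Id}$. After a truncation, we get for $y\ge1$,
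\begin{equation}\label{light}
\Big\|\sum_{i:\,m_i'\le y}x_ix_i^t\Big\|\prec y .
\end{equation}
By (M3), (M4) and Lemma \ref{mrm} i), the diagonal matrix $\E[\xi_1\xi_1^t;m_1'>y]$ has entries at most $Cy^{1-\alpha}/T$. Therefore
\begin{equation}\label{second}
\big\|\E[\xi_1\xi_1^t\mid m_1'>y]\big\|\le\frac{Cy}T,\qquad\E[\langle x_1,x_2\rangle^2;\,m_1'>y,\ m_2'>y]\le\frac{Cy^{2-2\alpha}}T .
\end{equation}

Fix $\theta\in(0,1)$ and a small $\kappa>0$, which will be chosen last. Exponents denoted by $c$ or $C$ do not depend on $\kappa$. Set
$$\lambda=N^{(1-\theta)/\alpha},\qquad\cW=[\lambda N^{-\kappa},\lambda N^{2\kappa}],\qquad y=\lambda N^{-3\kappa}.$$
The threshold $\theta_-$ arises from the relation
\begin{equation}\label{thr}
\frac{k^2}{N\lambda}\sim N^{(2+\gamma^2/2)(\theta-\theta_-)}.
\end{equation}
Call row $i$ \emph{heavy} if $m_i'>y$, and let $\P^h$ be the law of a row given that it is heavy. Let $\cH$ be the set of heavy rows and $A=\sum_{i\notin\cH}x_ix_i^t$. By (M5), \eqref{light} and Bernstein's inequality, we have w.o.p.
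\begin{equation}\label{env}
|\cH|\le kN^{4\alpha\kappa},\qquad\|A\|\le\lambda N^{-2\kappa},\qquad\tr A\le N^{1+\kappa}.
\end{equation}
We have $u_\beta=Xv/\sqrt{\lambda_\beta}$ for a unit vector $v$. So, on this event,
\begin{equation}\label{weight}
\sum_{i\notin\cH}u_\beta(i)^2\le N^{-\kappa}\qquad\text{whenever }\lambda_\beta\in\cW .
\end{equation}

\begin{lemma}\label{rank}
With probability tending to one, $\lambda_\beta\in\cW$ for all $\beta\in[kN^{-\kappa},k]$.
\end{lemma}

\begin{proof}
The expected number of rows with $m_i'>\lambda N^\kappa$ is $O(kN^{-\alpha\kappa})=o(kN^{-\kappa})$. With \eqref{light} and interlacing, this gives the upper bound. For the lower bound, let $y_1=4\lambda N^{-\kappa}$. With probability tending to one, at least $cNy_1^{-\alpha}\gg k$ rows satisfy $m_i'>y_1$ and $\|x_i\|^2\ge y_1/2$. Consider the corresponding principal submatrix of $R_N$. By \eqref{second}, its off-diagonal part has on average at most $CNy_1^{-2\alpha}$ eigenvalues below $-y_1/4$. So this submatrix, and hence $R_N$, has more than $k$ eigenvalues at least equal to $y_1/4$.
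\end{proof}

Let $S^{(i)}=S-x_ix_i^t$. For $\mu>0$, put $V_i(\mu)=(\mu-S^{(i)})^{-1}\xi_i$ and $Q_i(\mu)=\langle\xi_i,V_i(\mu)\rangle$. These do not depend on $L_i$. Almost surely $S$ and $S^{(i)}$ have no common positive eigenvalue, and
\begin{equation}\label{det}
\det(\mu-S)=\det(\mu-S^{(i)})\,(1-L_iQ_i(\mu)).
\end{equation}
So the $\lambda_\beta$ are the positive roots of $L_iQ_i(\mu)=1$, and $V_i(\lambda_\beta)$ is the corresponding eigenvector of $S$. Since $Q_i'=-\|V_i\|^2$, we have at $\mu=\lambda_\beta$,
\begin{equation}\label{coord}
u_\beta(i)^{-2}=\mu L_i\|V_i(\mu)\|^2=\frac{\mu\|V_i(\mu)\|^2}{Q_i(\mu)}=\Big|\frac{d\ln Q_i}{d\ln\mu}\Big| .
\end{equation}
The change of variables $\ln L_i=-\ln Q_i(\mu)$ now gives the spectral averaging formula. For $F\ge0$, with all variables other than $L_i$ fixed,
\begin{equation}\label{average}
\E_{L_i}\sum_\beta u_\beta(i)^2F(\lambda_\beta,L_i)=\int_0^\infty\psi(Q_i(\mu))\,F\Big(\mu,\frac1{Q_i(\mu)}\Big)\frac{d\mu}\mu .
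\end{equation}

Let $\mathcal E_i(\mu)$ be events that do not involve $L_i$ and are defined symmetrically in the rows. Choose $(\beta,i)$ as in Section 3.3. By Lemma \ref{rank} and \eqref{weight}, with probability tending to one we have $\lambda_\beta\in\cW$ and $i\in\cH$. Since $\psi$ is bounded, \eqref{average} gives
\begin{equation}\label{reduce}
\P(\mathcal E_i(\lambda_\beta))\le o(1)+CN^{3\alpha\kappa}\int_{\cW}\P(\mathcal E_1(\mu)\mid1\in\cH)\,\frac{d\mu}\mu .
\end{equation}

\subsection{The localized phase: proof of Theorem \ref{loc}}

By \eqref{second}, the kernel $|\langle\xi,\tilde\xi\rangle|$ has Hilbert--Schmidt norm $O(y/\sqrt T)$ on $L^2(\P^h)$. This alone would give localization for $\theta<1/2$. Its operator norm is much smaller.

\begin{lemma}\label{band}
The integral operator on $L^2(\P^h)$ with kernel $|\langle\xi,\tilde\xi\rangle|$ has norm at most $C\sqrt{y/T}\,\ln N$.
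\end{lemma}

\begin{proof}
If $x,t\in[0,1]$ are at distance at least $d$, then $w_xw_t\le Cd^{-\gamma^2}(w_x+w_t)$. Let $I,B\subset[0,1]$ be intervals at distance $d>0$. Applying (M3) twice, and then Lemma \ref{mrm} i), we get
\begin{align*}
\E[M(I)M(B);m>y]&=\int_I\int_Bw_x(t)\,\P(M(w_xw_t)>y)\,dt\,dx\\
&\le C|I||B|\,d^{-\gamma^2}(d^{\gamma^2}y)^{1-\alpha}=C|I||B|\,d^{-2}y^{1-\alpha}.
\end{align*}
By (M4), the same bound holds for $M'$.

Attach to a heavy row a date $t$, sampled from $M'/m'$. Enlarging the space in this way does not change the norm of the operator. Cut $[0,1]$ into $\lceil y\rceil$ equal intervals $B_1,B_2,\dots$ The last bound and \eqref{second} give
$$\E^h[\xi(j)^2;t\in B_p]\le\frac{Cy}T\big(1+y\operatorname{dist}(I_j,B_p)\big)^{-2}.$$
Decompose the operator into blocks, according to the intervals that contain the two dates. The block $(p,p')$ has squared Hilbert--Schmidt norm
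$$\sum_j\E^h[\xi(j)^2;t\in B_p]\,\E^h[\xi(j)^2;t\in B_{p'}]\le\frac{Cy}T\,\frac1{(1+|p-p'|)^2}.$$
Schur's test for the matrix of the norms of the blocks completes the proof.
\end{proof}

\begin{proposition}\label{key}
Let $\theta<\theta_-$. There is $c>0$ such that, for small $\kappa$ and uniformly in $\mu\in\cW$,
$$\P\big(\|\mu V_1(\mu)-\xi_1\|>3N^{-\kappa}\|\xi_1\|\ \big|\ 1\in\cH\big)\le N^{-c}.$$
\end{proposition}

\begin{proof}
Condition on $\cH\ni1$ and on $A$, and assume \eqref{env}. The heavy rows are then independent with law $\P^h$, and their $L_i$ keep their law. Let $\mathsf B=(\mu-A)^{-1}$ and $O_{il}=\xi_i^t\mathsf B\xi_l$. Let $\mathsf K$ be the matrix $(\delta_{il}/L_i-O_{il})$ indexed by $\cH\setminus\{1\}$. The Woodbury formula gives
\begin{equation}\label{wood}
V_1(\mu)=\mathsf B\xi_1+\sum_{i,l}O_{1i}(\mathsf K^{-1})_{il}\,\mathsf B\xi_l ,
\end{equation}
and $\|\mu\mathsf B-\mathrm{Id}\|\le2N^{-\kappa}$.

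Let $s\in(0,1)$. As $1/L_i$ has a bounded density, $\E_{L_i}|(\mathsf K^{-1})_{ii}|^s\le C_s$. For $l\ne i$, we have $(\mathsf K^{-1})_{il}=(\mathsf K^{-1})_{ii}\sum_{i'\ne i}O_{ii'}((\mathsf K^{(i)})^{-1})_{i'l}$, and the minor $\mathsf K^{(i)}$ does not involve $L_i$. Iterating, we get
$$\E_L|(\mathsf K^{-1})_{il}|^s\le\sum_{i=i_1,\dots,i_p=l}C_s^p\,|O_{i_1i_2}|^s\cdots|O_{i_{p-1}i_p}|^s,$$
where the sum runs over self-avoiding paths. Along such a path the rows are independent. Let $\mathcal O_s$ be the operator on $L^2(\P^h)$ with kernel $|\xi^t\mathsf B\tilde\xi|^s$. The function $(\|\xi\|/\sqrt y)^s$ is bounded in $L^2(\P^h)$, by \eqref{second}. Hence
\begin{equation}\label{saw}
\E\Big(\sum_{i,l}|O_{1i}(\mathsf K^{-1})_{il}|\frac{\|\xi_l\|}{\sqrt y}\Big)^s\le C\sum_{p\ge1}\big(C_s|\cH|\,\|\mathcal O_s\|\big)^p .
\end{equation}

By \eqref{env}, $\|\mathsf B-\mu^{-1}\|_{\rm HS}\le2\mu^{-2}(\|A\|\tr A)^{1/2}\le2\mu^{-3/2}N^{1/2}$. Lemma \ref{band} and \eqref{second} give
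$$\|\mathcal O_1\|\le C\mu^{-1}\sqrt{y/T}\,\ln N+\frac{Cy}T\|\mathsf B-\mu^{-1}\|_{\rm HS}\le N^{C\kappa}(N\lambda)^{-1/2}.$$
Since $|O|^s\le N^{-2s}+N^{2(1-s)}|O|$, we also have $\|\mathcal O_s\|\le N^{-2s}+N^{2(1-s)}\|\mathcal O_1\|$. By \eqref{thr}, $k(N\lambda)^{-1/2}$ is a negative power of $N$. So we can fix $s$ close to $1$ such that, for all small $\kappa$, the right-hand side of \eqref{saw} is at most $N^{-4c}$.

With probability at least $1-N^{-2c}$, the sum in \eqref{wood} then has norm at most $2\mu^{-1}N^{-2c}\sqrt y$. By Lemma \ref{gauss} iii), $\|\xi_1\|\ge N^{-c}\sqrt y$ with probability $1-O(N^{-c})$. The result follows for $\kappa<c$, after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
i) Outside the event of Proposition \ref{key}, $\mu\|V_1(\mu)\|^2/Q_1(\mu)=1+O(N^{-\kappa})$. Take $3\alpha\kappa<c$. Then \eqref{coord} and \eqref{reduce} give $u_\beta(i)^2\to1$ in probability.

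ii) Since $(R_N)_{11}=L_1\|\xi_1\|^2$, we have $n_N:=N\lambda p_N(\lambda)=N\E\psi(\|\xi_1\|^2/\lambda)$. By (M5) and Lemma \ref{gauss} iii), $n_N\ge ck$. Rows that are not heavy contribute $o(1)$ to $n_N$, by the decay of $\psi$. Put $\mu_t=\lambda(1+t/n_N)$. Let $\Xi$ be the point process in the statement, and $\Xi^{(1)}$ the same process for $S^{(1)}$. Fix a step function $f\ge0$ with compact support, and let $\Lambda(\vartheta)=\E e^{-\vartheta\Xi(f)}$ for $\vartheta\in[0,1]$. By \eqref{weight}, exchangeability and \eqref{average},
$$-\Lambda'(\vartheta)=(1+o(1))\frac N{n_N}\int f(t)\,\E\big[\ind_{1\in\cH}\,\psi(Q_1(\mu_t))\,e^{-\vartheta\Xi_t(f)}\big]dt+o(1),$$
where $\Xi_t$ is the process $\Xi$ computed with $L_1=1/Q_1(\mu_t)$.

Apply Proposition \ref{key} at $\mu_t$, and at $\mu_{t'}$ for each jump point $t'$ of $f$. The exceptional events contribute $O(N^{3\alpha\kappa-c})$. Outside them, $\psi(Q_1(\mu_t))=(1+o(1))\psi(\|\xi_1\|^2/\lambda)+O(N^{-2})$. Moreover,
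$$Q_1(\mu_{t'})-Q_1(\mu_t)=(\mu_t-\mu_{t'})\langle V_1(\mu_t),V_1(\mu_{t'})\rangle$$
has the sign of $t-t'$. By \eqref{det} and interlacing, $S$ has exactly $\ind\{L_1Q_1(\mu)>1\}$ more eigenvalues above $\mu$ than $S^{(1)}$. Hence $\Xi_t(f)=\Xi^{(1)}(f)+f(t)$. As $\Xi^{(1)}$ is independent of row $1$, we obtain, uniformly in $\vartheta$,
$$-\Lambda'(\vartheta)=\E e^{-\vartheta\Xi^{(1)}(f)}\int fe^{-\vartheta f}+o(1).$$

Finally, $\E[|L_1Q_1(\mu)|\mid S^{(1)}]\le T^{-1}\tr|\mu-S^{(1)}|^{-1}$. By \eqref{average} applied to $N-1$ rows, the positive eigenvalues of $S^{(1)}$ have intensity at most $CN\,d\mu/\mu$. So at $\mu=\mu_{t'}$ this conditional expectation is $O(\lambda^{-1}\ln N)$ in probability. Thus $\Xi(f)=\Xi^{(1)}(f)$ with probability tending to one. We get $\Lambda'=-\Lambda\int fe^{-\vartheta f}+o(1)$, whence $\Lambda(1)\to\exp(-\int(1-e^{-f}))$. This is the Laplace functional of the Poisson process.
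\end{proof}

\subsection{The extended phase: proof of Theorem \ref{deloc}}

We need to know that a heavy row is not too close to being orthogonal to a given eigenvector of $S^{(1)}$. In the case $\gamma^2\le1/10$, $\theta\le2/3$, we use the fact that these eigenvectors are spread out in time. Let $r=N^{-8\gamma^2}$. Split $\{1,\dots,T\}$ into blocks $B$ of consecutive indices, of size between $rT$ and $3rT$, and let $P_B$ be the coordinate projections. A unit vector $v$ is \emph{spread} if $\|P_Bv\|^2\le N^{-3\gamma^2/2}$ for all $B$.

\begin{lemma}\label{spread}
Let $\gamma^2\le1/10$ and $\theta\le2/3$. For small $\kappa$, with probability at least $1-N^{-1/10}$, every unit eigenvector of $S^{(1)}$ with eigenvalue at least $\lambda N^{-\kappa}$ is spread.
\end{lemma}

\begin{proof}
We discard row $1$ and assume \eqref{env}. Let $X_{\cH}$ be the matrix of the heavy rows. An eigenvector with eigenvalue $\mu$ satisfies $v=(\mu-A)^{-1}X_{\cH}^tX_{\cH}v$ and $\|X_{\cH}v\|\le\sqrt\mu$. Hence
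$$\|P_Bv\|\le\mu^{-1/2}\sum_{\ell\ge0}N^{-\kappa\ell}\|D_{B,\ell}X_{\cH}^t\|,\qquad D_{B,\ell}=P_B(A/\|A\|)^\ell .$$
We have $\|X\|\le N$ with probability at least $1-1/N$, so the terms $\ell>\ln N$ are negligible. For $D=D_{B,\ell}$, let $f$ be equal to $(D^tD)_{jj}$ on $I_j$. Then $0\le f\le1$ and $\int f\le3r$. Given $\cH$, the heavy rows are independent of $A$, so $\|Dx_i\|^2\prec M^i(f)$.

Let $p=\lfloor\gamma^{-2}\rfloor$. By (M3) and the inequality between arithmetic and geometric means,
$$\E M(f)^p=\int\prod_af(t_a)\prod_{a<b}w_{t_a}(t_b)\,dt\le\int f(x)\Big(\int fw_x^{p/2}\Big)^{p-1}dx\le Cr^{1+(p-1)/2}\le CrN^{-16/5}.$$
So $\P(M(f)>N^{-2\gamma^2})\le CrN^{-6/5}$. We take a union bound over $i$, $B$ and $\ell\le\ln N$. Outside an event of probability $CN^{-1/5}\ln N$, the matrix Chernoff inequality and \eqref{second} give $\|DX_{\cH}^t\|^2\prec N^{-2\gamma^2}+y^{1-\alpha}$. Finally $y^{1-\alpha}/\mu\le N^{C\kappa-1/3}\le N^{-2\gamma^2}$.
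\end{proof}

\begin{lemma}\label{overlap}
Let $v$ be a deterministic unit vector, assumed spread in the case $\gamma^2\le1/10$, $\theta\le2/3$. For every $\epsilon>0$ there is $c>0$ such that $\P^h(\langle\xi,v\rangle^2\le N^{-1-\chi-\epsilon})\le N^{-c}$.
\end{lemma}

\begin{proof}
Let $Z=\sum_jv(j)^2M(I_j)$. We first show that
\begin{equation}\label{varlow}
\P(Z\le N^{-1-\chi-\epsilon/2})\le N^{-c}.
\end{equation}
If $Z\le u$, the indices with $M(I_j)\le2u$ carry at least half of the mass of $v$. So $\P(Z\le u)\le2\P(M(I_1)\le2u)$. For $\chi=\gamma^2/2$, \eqref{varlow} thus follows from Lemma \ref{mrm} ii).

In the other case, let $f=Tv(j)^2$ on $I_j$, so that $Z=M(f)/T$. Let $\Omega$ be the set where $e^{\omega_r}\ge r^{\gamma^2/2}N^{-\epsilon/4}$, and note that $r^{\gamma^2/2}=N^{-\chi}$. By a Gaussian tail bound and Markov's inequality, $\int_\Omega f\ge1/2$ with probability $1-N^{-c}$. Given $\omega_r$, the variable $M^{(r)}(f\ind_\Omega)$ then has mean at least $1/2$. Its variance is at most
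$$\iint_{|x-x'|\le r}f(x)f(x')|x-x'|^{-\gamma^2}dx\,dx'\le CT^{\gamma^2}\max_B\|P_Bv\|^2\le CN^{-\gamma^2/2}.$$
Chebyshev's inequality gives \eqref{varlow}.

The $M(I_j)$ are limits of increasing functions of Gaussian variables with nonnegative correlations. By Pitt's theorem \cite{Pitt}, increasing functions of them are positively correlated. In particular, $\P(Z\le u\mid m>y)\le\P(Z\le u)$. Given $M$, the variable $\langle x,v\rangle$ is Gaussian with variance $Z$. So $\P(\langle x,v\rangle^2\le2N^{-1-\chi-\epsilon},\,m>y)\le N^{-c}y^{-\alpha}$. We pass from $(x,m)$ to $(\xi,m')$ by restricting to the independent event $1\le L\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deloc}]
We take $\kappa$ small in terms of $\epsilon$. All the $L_i$ lie in $[N^{-\kappa},N^\kappa]$ w.o.p.

\emph{Lower bound.} At most $kN^{-\kappa}$ gaps between eigenvalues in $\cW$ exceed $\lambda N^{3\kappa}/k$. By Lemma \ref{rank} and interlacing, with probability tending to one, $S^{(i)}$ has an eigenvalue within $\lambda N^{3\kappa}/k$ of $\lambda_\beta$. Let $v_i(\mu)$ be a unit eigenvector of $S^{(i)}$ for its smallest eigenvalue above $\mu$, when there is one. Then \eqref{coord} gives
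$$u_\beta(i)^{-2}\ge N^{-8\kappa}\,k^2\lambda^{-1}\langle\xi_i,v_i(\lambda_\beta)\rangle^2 .$$
Let $\mathcal E_i(\mu)$ be the event that $v_i(\mu)$ exists and $\langle\xi_i,v_i(\mu)\rangle^2\le N^{-1-\chi-\epsilon/2}$. For fixed $\mu$, the vector $v_1(\mu)$ is independent of row $1$. So Lemmas \ref{spread} and \ref{overlap} show that the right-hand side of \eqref{reduce} tends to zero. We conclude with \eqref{thr}.

\emph{Upper bound.} By \eqref{env}, $S^{(1)}$ has w.o.p.\ at most $kN^{4\alpha\kappa}$ eigenvalues above $\lambda N^{-\kappa}/2$. Remove from $\cW$ the points within $\lambda N^{-\epsilon/4}/k$ of them. The removed set has measure at most $N^{C\kappa-\epsilon/4}$ for $d\mu/\mu$. On the remaining set $\cW'$, \eqref{second} gives
$$\int_{\cW'}\mu\,\E^h\big[\|V_1(\mu)\|^2\mid S^{(1)}\big]\frac{d\mu}\mu\le\frac{Cy}T\int_{\cW'}\tr(\mu-S^{(1)})^{-2}d\mu\le N^{C\kappa+\epsilon/4}\,\frac{k^2}N ,$$
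where we used $k^2\ge N$. Apply Markov's inequality and \eqref{reduce} to the events $\mathcal E_i(\mu)=\{\mu\|V_i(\mu)\|^2>N^{\epsilon/2}k^2/N\}$. The bound then follows from \eqref{coord}.

For $\theta>\theta_+$ the lower bound diverges if $\epsilon$ is small. The largest coordinate of $u_\beta$ is chosen with probability $\|u_\beta\|_\infty^2$, so $\|u_\beta\|_\infty\to0$ in probability.
\end{proof}

\subsection{The largest eigenvalues: proof of Theorem \ref{top}}

Let $y=N^{1/\alpha-\kappa}$ with $\kappa$ small, and split the rows according to whether $m_i'>y$. By \eqref{light}, the block of $R_N$ formed by the rows with $m_i'\le y$ has norm $O_\prec(y)$. By \eqref{second}, the off-diagonal part of the other diagonal block has expected squared Hilbert--Schmidt norm $O(Ny^{2-2\alpha})=o(y^2)$. We show below that $\max_i\|x_i\|^2=O(N^{1/\alpha})$ in probability. The norm of the mixed block is at most the geometric mean of the norms of the two diagonal blocks. Hence $N^{-1/\alpha}\|R_N-\operatorname{diag}R_N\|\to0$ in probability. It remains to find the extremes of the independent variables $\|x_i\|^2=\sum_js_{ij}g_{ij}^2$.

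\emph{The case $\gamma^2<1$.} By (M2), $\P(\max_{i,j}s_{ij}>N^{1/\alpha-c})\le CN^{2-\zeta(p)-p/\alpha+cp}$ for $0<p<\alpha$. The function $2-\zeta(p)-p/\alpha$ vanishes at $p=\alpha$, with derivative $1-\gamma^2>0$. So this probability tends to zero for suitable $p$ and $c>0$. By Lemma \ref{gauss} i), $\|x_i\|^2-m_i\prec(m_i\max_js_{ij})^{1/2}$. The $\|x_i\|^2$ therefore have the same extremes as the $m_i$, which are given by (M5).

\emph{The case $\gamma^2>1$.} Let $\Psi(u)=u^\alpha\P(M[0,\tau]>u)$. It is bounded and tends to $C_*\tau$ at infinity. Apply (M2) with $t=1/(T\tau)$, and let $\tilde\P$ be the measure with density $Y_t^\alpha/t$. Then
$$NT\,\P(M(I_1)>uN^{1/\alpha})=\tau^{-1}u^{-\alpha}\,\tilde\E\,\Psi(uN^{1/\alpha}/Y_t).$$
Under $\tilde\P$, $\ln Y_t/\ln N$ tends in probability to $-\zeta'(\alpha)=1-\gamma^2/2$, which is smaller than $1/\alpha$. So the left-hand side tends to $C_*u^{-\alpha}$ and is bounded by $Cu^{-\alpha}$. The same is true of $N\P(m>uN^{1/\alpha})$.

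From now on we measure $m_i$, $s_{ij}$ and $\|x_i\|^2$ in units of $N^{1/\alpha}$. Let $F(u)=u^2/(1+u)$. Since $1<\alpha<2$, dominated convergence shows that $N\E F(m_1)$ and $N\sum_j\E F(s_{1j})$ have the same finite limit. With $s_i^*=\max_js_{ij}$, we have
$$F(m_i)-\sum_jF(s_{ij})\ge m_i\Big(\frac{m_i}{1+m_i}-\frac{s_i^*}{1+s_i^*}\Big)\ge\frac{(m_i-s_i^*)^2}{(1+m_i)^2}.$$
As $\max_im_i$ is tight, $\sum_i(m_i-s_i^*)^2\to0$ in probability. In particular, $N\P(s_1^*>u)\to C_*u^{-\alpha}$.

Let $g_i^*$ be the Gaussian variable at the position of the maximum $s_i^*$. Given the $M^i$, the sum $\sum_i(\|x_i\|^2-s_i^*(g_i^*)^2)^2$ has mean at most $3\sum_i(m_i-s_i^*)^2$. So we may replace $\|x_i\|^2$ with $s_i^*(g_i^*)^2$. By dominated convergence, $N\P(s_1^*(g_1^*)^2>u)\to\E|g_{11}|^{2\alpha}\,C_*u^{-\alpha}$. This proves the theorem. \qed

\appendix
\section{Auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{mrm}]
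i) By stationarity, $\P_x(m>y)\le\P_{x'}(M[-1,2]>y)$ for all $x'\in[0,1]$. Integrating over $x'$ gives the bound $\E[m;M[-1,2]>y]$, which is $O(y^{1-\alpha})$ by (M5). The second probability does not depend on $x$. By (M3) and (M2), it is at most
$$r^{-1}\E\big[M[0,r];\,M[-r,2r]>r^{\fb}\big]\le Cr^{\zeta(p_0)-1-\fb(p_0-1)}=Cr^{\fb}.$$

ii) Apply Markov's inequality and (M2) with $p=-\epsilon/\gamma^2$.

iii) The mean and the variance of $\omega_\rho(x)$ are $O(\ln\frac1\rho)$. By Dudley's bound, so is $\E\sup_{[0,1]}|\omega_\rho|$. Gaussian concentration gives the claim.

iv) For small $\rho$, at least $c_0/(2\rho)$ of the intervals $D=[\ell\rho,(\ell+1)\rho]$ satisfy $|A\cap D|\ge c_0\rho/4$. We keep those for which $\ell$ has the more frequent parity. By (M1), $\E M^{(\rho)}(D)^{p_0}\le C\rho^{p_0}$, so the Paley--Zygmund inequality gives the first claim. Now take $\rho=u^{-2}$ with $u$ large. The events of the first claim are independent. So $M(A)\ge c\rho\inf_{[0,1]}e^{\omega_\rho}$, except with probability $e^{-cu^2}$. By iii), $\P(M(A)\le e^{-u})\le Ce^{-cu^2/\ln u}$, and the second claim follows.
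\end{proof}

\begin{lemma}\label{gauss}
Let $y$ have independent centred Gaussian coordinates with variances $\sigma_a$, and let $A$ be a deterministic symmetric matrix.

i) For complex $A$, we have $y^tAy-\sum_a\sigma_aA_{aa}\prec\big(\sum_{a,b}\sigma_a\sigma_b|A_{ab}|^2\big)^{1/2}$.

ii) If $A$ is real and positive semidefinite, and $0\le\tilde\sigma_a\le\sigma_a$, then
$$\P\Big(y^tAy\le\frac12\sum_a\tilde\sigma_aA_{aa}\Big)\le\exp\Big(-\frac{(\sum_a\tilde\sigma_aA_{aa})^2}{16\sum_{a,b}\tilde\sigma_a\tilde\sigma_bA_{ab}^2}\Big).$$

iii) $\P(\|y\|^2\le\delta\,\E\|y\|^2)\le C\sqrt\delta$ for all $\delta>0$.
\end{lemma}

\begin{proof}
After diagonalization, a real Gaussian quadratic form becomes $\sum_pc_pg_p^2$, with independent standard Gaussian variables $g_p$. Part i) is Bernstein's inequality for the real and imaginary parts. For ii), the set $\{y:y^tAy\le u\}$ is convex and symmetric. By Anderson's inequality \cite{And}, its probability can only increase when the $\sigma_a$ are replaced with the $\tilde\sigma_a$. We then use Chernoff's bound, with $\E e^{-u(g^2-1)}\le e^{u^2}$ for $u\ge0$. For iii), use $\E e^{-u\|y\|^2}\le(1+2u\E\|y\|^2)^{-1/2}$ with $u=1/(\delta\E\|y\|^2)$.
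\end{proof}

\end{document}
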